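\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title[The helicoid and the contracting Gromov product boundary]{A shear of the helicoid changes the Gromov product topology on the contracting boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{fact}{Fact}
\newcommand{\bdry}{\partial}
\begin{document}
\begin{abstract}
Cashen showed that quasi-isometric proper CAT(0) spaces can have contracting boundaries that are not homeomorphic in the Gromov product topology. We give a simpler proof. The spaces are helicoids with half-lines attached, and the quasi-isometry is a linear shear. The boundaries are computed from one inequality, which follows from Pythagoras' theorem.
\end{abstract}
\maketitle

\section{Introduction}
The boundary of a hyperbolic space is a quasi-isometry invariant \cite{Gro87}, but the visual boundary of a CAT(0) space is not \cite{CK00}. Charney and Sultan \cite{CS15} recovered an invariant by keeping only the contracting rays and giving them a direct limit topology. They asked whether the subspace topology from the visual boundary would also do. Cashen \cite{Cas16} described that topology by Gromov products and showed that it would not. We reprove his result.

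\begin{theorem}
There are proper CAT(0) spaces $X$ and $Y$ and a bi-Lipschitz homeomorphism $\phi\colon X\to Y$ such that $\bdry_cY$ is discrete and $\bdry_cX$ is not. In particular, the two boundaries are not homeomorphic, and the bijection $\bdry_c\phi\colon\bdry_cX\to\bdry_cY$ is not continuous. This holds both for the Gromov product topology and for the visual topology.
\end{theorem}

Cashen takes the universal cover of the plane minus a disc, attaches half-lines along a logarithmic spiral, and unwinds the spiral. Vest \cite{Ves} and, independently, Petyt later applied the same example to curtain models. We keep Cashen's plan, and our shear is a spiral map written in conformal coordinates. Our Lemma is related to the observation that a ball missing the boundary of Cashen's surface projects to at most half a turn of it; see \cite[Section~3.1]{Ves}.

What we change is the surface and the verification. To check the original example one must show that a surface with concave boundary is CAT(0), show that the spiral map is a quasi-isometry, find all the contracting rays, and pass from contraction to estimates on Gromov products. On the helicoid the first step is the Cartan--Hadamard theorem, and the second is the boundedness of a $2\times2$ matrix. One inequality then gives both contraction and convergence, in both topologies, and the shear itself rules out further contracting rays. We need no geodesic image theorem, and the only geodesics of the surface that we identify are straight lines of $\mathbb R^3$.

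\section{The contracting boundary and its topologies}
Let $Z$ be a proper CAT(0) space with basepoint $o$. By a \emph{ray} we mean a unit speed geodesic ray starting at $o$. Write $\pi_\sigma$ for the closest point projection to a ray $\sigma$. The ray is \emph{contracting} if there is a constant $C$ such that
\[d(p,q)\leq d(p,\sigma)\quad\Longrightarrow\quad d(\pi_\sigma(p),\pi_\sigma(q))\leq C.\]
In \cite{Cas16} a sublinear function of $d(p,\sigma)$ is allowed in place of $C$. In a CAT(0) space this selects the same rays, since both conditions are equivalent to the Morse property \cite{ACGH17,CS15}. Distinct rays are never asymptotic, so we may regard the \emph{contracting boundary} $\bdry_cZ$ as the set of contracting rays.

The map $\bdry_c\phi$ in the Theorem is defined by the following result \cite[Corollary~2.10]{CS15}. Apart from textbook CAT(0) geometry, it is all that the proof uses.

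\begin{fact}
Let $\phi$ be a basepoint preserving quasi-isometry between proper CAT(0) spaces, and let $\sigma$ be a contracting ray. Then $\phi\circ\sigma$ is at finite Hausdorff distance from a unique ray $\bdry_c\phi(\sigma)$, and this ray is contracting.
\end{fact}

The \emph{Gromov product} of two points is $(p\cdot q)_o:=\frac12(d(o,p)+d(o,q)-d(p,q))$. For rays $\sigma$ and $\tau$, the triangle inequality shows that $(\sigma(s)\cdot\tau(s'))_o$ is non-decreasing in $s$ and $s'$. Let $(\sigma\cdot\tau)_o\in[0,\infty]$ be its limit. A set $U\subset\bdry_cZ$ is open in the \emph{Gromov product topology} if each $\sigma\in U$ admits an $R$ with $\{\tau\in\bdry_cZ\mid(\sigma\cdot\tau)_o\geq R\}\subset U$. Thus $\sigma_n\to\sigma$ if $(\sigma\cdot\sigma_n)_o\to\infty$, and $\sigma$ is isolated if its products with the other points of $\bdry_cZ$ are bounded.

The \emph{visual topology} is that of uniform convergence of rays on compact intervals. It is noted in \cite{Cas16} that the two topologies agree on $\bdry_cZ$. We do not use this, and check both directly.

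\section{The example}
Let $H\subset\mathbb R^3$ be the helicoid, with coordinates
\[(t,u)\mapsto(\sinh u\cos t,\ \sinh u\sin t,\ t).\]
Its induced Riemannian metric is
\[\cosh^2u\,(dt^2+du^2).\]
This metric is complete and has curvature $-1/\cosh^4u$, so $H$ is CAT(0) by the Cartan--Hadamard theorem \cite[II.1A.6, II.4.1]{BH99}. The \emph{axis} $a(s):=(s,0)$ and the \emph{rulings} $t=\mathrm{const}$ are straight lines of $\mathbb R^3$, hence geodesics of $H$. Put $o:=a(0)$, and define rays $\alpha(s):=a(s)$ and $\beta(s):=a(-s)$.

For each integer $n\geq1$ attach to $H$ a half-line, called a \emph{hair}. Call the result $X$ if the $n$th hair has its foot at $(n,n)$, and $Y$ if it has its foot at $(0,n)$. Both spaces are proper, since a ball meets only finitely many hairs. Both are CAT(0), since a triangle meets only finitely many hairs and gluing at a point preserves the CAT(0) property \cite[II.11.1]{BH99}. Let $\gamma_n$ and $\gamma'_n$ be the rays that run out the $n$th hair of $X$ and of $Y$, respectively. All other rays stay in $H$.

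The shear
\[\phi(t,u):=(t-u,u)\]
preserves the factor $\cosh^2u$. As linear maps, it and its inverse have norm less than $2$. Hence $\phi$ is $2$--bi-Lipschitz on $H$. It sends $(n,n)$ to $(0,n)$, so mapping hairs isometrically to hairs extends it to a $2$--bi-Lipschitz homeomorphism $\phi\colon X\to Y$ fixing $o$.

\medskip

Let $Z$ be either $X$ or $Y$. Extend the height $t$ to $Z$ by making it constant on each hair, and let $r(p)$ be the distance from $p$ to the axis. Both functions are $1$--Lipschitz. Distances in $H$ are at least those in $\mathbb R^3$, and the rulings meet the axis at right angles. So $a(t(p))$ is the unique point of the axis closest to $p$, and $r=|\sinh u|$ on $H$.

The key point is that a quarter turn around the axis costs at least the distance to the axis.

\begin{lemma}
Let $p,q\in Z$. If $|t(p)-t(q)|\geq\pi/2$, or if $q$ lies on the axis, then
\begin{equation}\label{eq:key}
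d(p,q)\geq r(p)+|t(p)-t(q)|-\pi/2.
\end{equation}
\end{lemma}
\begin{proof}
If $q$ is on the axis then $d(p,q)\geq r(p)$, so we may assume $|t(p)-t(q)|\geq\pi/2$. We may also assume $p\in H$, since sliding $p$ to the foot of its hair reduces both sides equally. The geodesic from $p$ to $q$ contains a point $z\in H$ with $|t(z)-t(p)|=\pi/2$. The axis and the rulings through $p$ and $z$ have mutually perpendicular directions in $\mathbb R^3$, so
\[d(p,z)\geq\sqrt{r(p)^2+(\pi/2)^2+r(z)^2}\geq r(p).\]
Now add $d(z,q)\geq|t(z)-t(q)|\geq|t(p)-t(q)|-\pi/2$.
\end{proof}

\begin{proposition}
The following hold in $Z$.
\begin{enumerate}
\item[(i)] The rays $\alpha$ and $\beta$, and the rays that run out hairs, are contracting.
\item[(ii)] If a ray $\sigma$ contains a point of height $h>0$, then
\[(\alpha\cdot\sigma)_o\geq h-\pi/4\qquad\text{and}\qquad d(\alpha(s),\sigma(s))\leq s\sqrt{\pi/h}\quad\text{for }0\leq s\leq h.\]
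\item[(iii)] The only rays on which $t$ is unbounded are $\alpha$ and $\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
The arguments do not depend on where the hairs are, so those for $\alpha$ also apply to $\beta$, with $-t$ in place of $t$.

(i) Write $t^\pm:=\max\{\pm t,0\}$. The convex function $s\mapsto d(p,a(s))$ has its unique minimum at $t(p)$, so $\pi_\alpha(p)=\alpha(t^+(p))$. Suppose $d(p,q)\leq d(p,\alpha)$. Since $d(p,\alpha)\leq r(p)+t^-(p)$, the Lemma gives $|t(p)-t(q)|\leq t^-(p)+\pi/2$. Whatever the sign of $t(p)$, this implies $|t^+(p)-t^+(q)|\leq\pi/2$. So $\alpha$ is contracting.

Let $\gamma$ run out the hair with foot $f$, and suppose $d(p,q)\leq d(p,\gamma)$. If $p\in\gamma$ then $q=p$. Otherwise, since $d(p,q)\leq d(p,f)$, neither point lies on the hair beyond $f$. Both then project into the segment $[o,f]$, so $\gamma$ is contracting.

(ii) Let $p\in\sigma$ have height $h$. The triangle with vertices $o$, $\alpha(h)$, $p$ has sides $h$, $r(p)$, and $d(o,p)\geq h$. The Lemma with $q=o$ says
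\begin{equation}\label{eq:thin}
d(o,p)\geq h+r(p)-\pi/2.
\end{equation}
Hence $(\alpha\cdot\sigma)_o\geq(\alpha(h)\cdot p)_o\geq h-\pi/4$. If $\theta$ is the angle at $o$ in the Euclidean comparison triangle, then $d(o,p)\leq h\cos\theta+r(p)$. So \eqref{eq:thin} gives $1-\cos\theta\leq\pi/(2h)$, and for $s\leq h$ the CAT(0) inequality gives
\[d(\alpha(s),\sigma(s))\leq s\sqrt{2-2\cos\theta}\leq s\sqrt{\pi/h}.\]

(iii) If $t$ is unbounded above on $\sigma$, then letting $h\to\infty$ in (ii) gives $\sigma=\alpha$. Likewise, if $t$ is unbounded below then $\sigma=\beta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By (i), the rays $\alpha$ and $\gamma_n$ belong to $\bdry_cX$. The ray $\gamma_n$ contains a point of height $n$, so (ii) shows that $\gamma_n\to\alpha$ in both topologies. Thus $\bdry_cX$ is not discrete.

We claim that $\bdry_cY$ consists only of $\alpha$, $\beta$, and the $\gamma'_n$. Any other ray $\sigma$ stays in $H$. By (iii) the coordinate $t$ is bounded on $\sigma$, so $u$ is unbounded. Since $\phi^{-1}(t,u)=(t+u,u)$, both $t$ and $r$ are unbounded on $\phi^{-1}\circ\sigma$. If $\sigma$ were contracting, the Fact would give a ray of $X$ on which both $t$ and $r$ are unbounded. This contradicts (iii), because $r$ vanishes on $\alpha$ and $\beta$. The claim follows.

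The ray $\gamma'_n$ follows the ruling $t=0$ for distance $\sinh n>1$ and then turns into its hair. Each point $p\in\gamma'_n$ has $t(p)=0$ and $r(p)=d(o,p)$, so the Lemma gives $(p\cdot a(s))_o\leq\pi/4$ for all $s$. Therefore, for $m\neq n$,
\[(\alpha\cdot\beta)_o=0,\qquad(\alpha\cdot\gamma'_n)_o,\ (\beta\cdot\gamma'_n)_o\leq\pi/4,\qquad(\gamma'_m\cdot\gamma'_n)_o=\sinh\min\{m,n\}.\]
Each point of $\bdry_cY$ has bounded products with the others, so it is isolated in the Gromov product topology. In the visual topology, $\alpha$ and $\beta$ are isolated because all the $\gamma'_n$ agree on $[0,1]$, and $\gamma'_n$ is isolated because no other ray enters its hair. Thus $\bdry_cY$ is discrete.

Finally, $\bdry_c\phi$ fixes $\alpha$ and sends $\gamma_n$ to $\gamma'_n$, so it is not continuous at $\alpha$.
\end{proof}

The same proof works with the feet of the hairs of $X$ at $(\epsilon n,n)$ and the shear $(t,u)\mapsto(t-\epsilon u,u)$, for any $\epsilon>0$. So $\phi$ can be taken $(1+\epsilon)$--bi-Lipschitz.

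The example does not address Cashen's questions about spaces with cocompact isometry groups, namely whether $\bdry_c\phi$ must then be a homeomorphism, and whether the boundaries must at least be homeomorphic. See \cite{IM} for an approach to these in the case of cube complexes.

\end{document}
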